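\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}} \newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}} \newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\fg}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}} \newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon} \newcommand{\eu}{\operatorname{eu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeta functions of quartic and quintic rings]
{On the functional equations of the Shintani\\
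zeta functions of quartic and quintic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real gamma matrices of the prehomogeneous vector spaces
$\R^2\otimes\mathrm{Sym}^2\R^3$ and $\R^4\otimes\wedge^2\R^5$, whose
integral orbits parametrize quartic and quintic rings. The first case
solves a problem pointed out by Nakagawa. Both matrices have eigenvectors
independent of $s$. In each degree, three explicit linear combinations of
the Shintani zeta functions therefore satisfy scalar self-dual functional
equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The zeta functions of a prehomogeneous vector space, introduced by M.~Sato
and T.~Shintani \cite{SS}, satisfy a functional equation involving a square
matrix, the gamma matrix. The general theory describes its entries only up
to unknown trigonometric polynomials. Shintani \cite{S} computed the matrix
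for binary cubic forms, and Datskovsky and Wright \cite{DW} found that it
has constant eigenvectors. Ohno \cite{O} observed that this leads to two
scalar self-dual functional equations, given a class number identity that
he conjectured and Nakagawa \cite{N1} proved.

We consider the spaces that play the same role for rings of rank $n=4$ and
$n=5$ \cite{WY,B1,B2}. For $n=4$, let $V$ be the space of pairs $(A,B)$ of
real ternary quadratic forms, written as symmetric matrices, with the inner
product $\operatorname{tr}AA'+\operatorname{tr}BB'$. Let $L$ be the lattice
of pairs of forms with integer coefficients, and put
$G_\Z=\GL_2(\Z)\times\SL_3(\Z)$. For $n=5$, let
$V=\R^4\otimes\wedge^2\R^5$, with the standard basis orthonormal, and put
$L=\Z^4\otimes\wedge^2\Z^5$ and $G_\Z=\GL_4(\Z)\times\SL_5(\Z)$.

The orbits of $G_\Z$ on $L$ correspond to rings of rank $n$ together with a
resolvent ring. The discriminant of the ring is a polynomial $\Delta$ on
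$V$ of degree $d=\dim V$, which is $12$ or $40$. The set where
$\Delta\ne0$ is the union of three open orbits
$\Omega_0,\Omega_1,\Omega_2$, where $\Omega_i$ corresponds to the algebra
$\R^{n-2i}\times\C^i$.

\begin{defn}
For a Schwartz function $\phi$ on $V$, we put
\[
Z_i(\phi,s)=\int_{\Omega_i}|\Delta(v)|^{s-1}\phi(v)\,dv,\qquad
\xi_i(L,s)=\sum_{v\in G_\Z\backslash(L\cap\Omega_i)}
\frac{|\operatorname{Stab}_{G_\Z}(v)|^{-1}}{|\Delta(v)|^s}.
\]
For $f=(f_0,f_1,f_2)\in\C^3$, we write $Z_f=\sum f_iZ_i$ and
$\xi_f=\sum f_i\xi_i$.
\end{defn}

The series converge for large $\Re(s)$ by work of Yukie \cite{Y} and Saito
\cite{Sa}. By \cite[Theorem 1]{SS}, the integrals continue meromorphically
and satisfy
\begin{equation}\label{eq:SS}
Z_f(\widehat\phi,s)=Z_{C(s)f}(\phi,1-s)
\end{equation}
for a meromorphic $3\times3$ matrix $C(s)$. This is the gamma matrix.
For $n=4$, Nakagawa \cite{N2} pointed out that it had not been determined.
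He expected that it would give a simple functional equation when combined
with the following identities, in which $L^*$ is the dual lattice of $L$.

\begin{thm}[Conjectured in \cite{N2}, proved by O'Dorney \cite{OD}]
\label{thm:OD}
Let $n=4$, and write $\xi_i=\xi_i(L,s)$ and
$\xi_i^*=2^{8s}\xi_i(L^*,s)$. Then
\[
\xi_0^*=\xi_0+\xi_2,\qquad \xi_1^*=2\xi_1,\qquad \xi_2^*=3\xi_0-\xi_2.
\]
\end{thm}

We know of no earlier determination of $C(s)$ for $n=5$ either. This space
has the most complicated microlocal structure of all the reduced irreducible
regular prehomogeneous vector spaces, and its $b$-function was the last to
be found; see \cite{Oz}.

We compute both matrices. The answer depends on the following data, where
$\cA$ is a multiset.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c||c|c}
&n=4&n=5\\ \hline\hline
\cA&\{0,\frac16,\frac14\}&
\{0,0,\frac1{10},\frac16,\frac16,\frac14,\frac14,\frac3{10},\frac13,\frac13\}\\
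a^*=\max\cA&\frac14&\frac13\\
f^\pm&(3,\pm\sqrt2,1)&(5,\pm2,1)\\
f^\circ&(1,0,-1)&(3,0,-1)\\
b_0&2^{28}3^6&2^{56}3^{24}5^{10}\\
Q&2^{20}3^6&2^{56}3^{24}5^{10}
\end{array}
\]
With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
$E_a(s)=\Gamma_\R(s+a)\Gamma_\R(s-a)$, we define
\[
\gamma_\circ(s)=\prod_{a\in\cA}E_a(s)E_a(s+1),\qquad
\gamma_\pm(s)=\gamma_\circ(s)
\left(\frac{E_{a^*}(s)}{E_{a^*}(s+1)}\right)^{\pm(n-3)}.
\]

\begin{thm}[Theorem \ref{thm:local}]\label{thm:introlocal}
For $n=4,5$ and $\kappa\in\{+,-,\circ\}$, we have
\[
C(s)f^\kappa=\eta_\kappa\,b_0^{\,s-1/2}
\frac{\gamma_\kappa(s)}{\gamma_\kappa(1-s)}\,f^\kappa,
\]
where $\eta_\pm=1$ and $\eta_\circ=(-1)^{n-1}$.
\end{thm}

\begin{thm}[Theorem \ref{thm:global}]
For $n=4,5$ and $\kappa\in\{+,-,\circ\}$, the function
\[
\Lambda_\kappa(s)=Q^{s/2}\gamma_\kappa(s)\,\xi_{f^\kappa}(L,s)
\]
satisfies $\Lambda_\kappa(1-s)=\Lambda_\kappa(s)$.
\end{thm}

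For quintic rings, then, each of the series $5\xi_0\pm2\xi_1+\xi_2$ and
$3\xi_0-\xi_2$ has a functional equation of degree $40$ relating it to
itself. Corollary \ref{cor:poles} gives an application to the orders of the
poles.

The proof combines topology with arithmetic. After a product of gamma
functions is removed, $C(s)$ becomes a matrix of polynomials in
$t=2\cos\pi s$. We show that their coefficients are rational, and we express
the first off-diagonal coefficients as Euler characteristics. Fourier
inversion makes the matrix essentially a reflection for a ternary quadratic
form over $\Q(t)$. Local obstructions at the primes $2$ and $5$ exclude most
of its possible poles, and the few remaining candidates are separated by
evaluation at $s=a^*$, $1/2$ and $1$.

The topological part adapts the theory of twisted cycles \cite{AK} and the
method of Kita and Yoshida \cite{KY} for their intersection numbers. The
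fact that only divisors of multiplicity one contribute to first order is an
idea of A'Campo \cite{A}.

Section \ref{sec:gamma} collects the basic properties of the gamma matrix
and states the topological result, Theorem \ref{thm:top}. We determine the
matrix in Section \ref{sec:diag} and treat the Dirichlet series in Section
\ref{sec:global}. Theorem \ref{thm:top} is proved in Section
\ref{sec:proof}, and Section \ref{sec:table} lists the entries of the
matrices.

\bigskip
\noindent
{\bf Notations.}
We write $\ee(x)=e^{2\pi\ii x}$ and
$\widehat\phi(w)=\int\phi(v)\ee(-\langle v,w\rangle)\,dv$, with the
Euclidean measure. Inner products are extended bilinearly to
complexifications. Elements of $\C^3$ are column vectors indexed by
$0,1,2$, and $\eps=\operatorname{diag}(1,-1,1)$. The Euler characteristic
with compact supports is denoted by $\chi_c$.

\section{The gamma matrix}\label{sec:gamma}

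Let $G$ be the image of $\GL_2\times\GL_3$ or of $\GL_4\times\GL_5$ in
$\GL(V)$, and let $\fg$ be its Lie algebra. The group $G$ is stable under
transposition. For $n=4$ and $v\in V_\C$, let $Y(v)\subset\PP^2$ be the
intersection of the two conics. For $n=5$ and $v=(A_1,\dots,A_4)$, let
$Y(v)\subset\PP^3$ be the set of $y$ for which $\sum y_aA_a$ has rank at
most $2$. We use the following known facts. For (a) and (b) see
\cite{WY,B1,B2}. For (c) see the table in \cite[Appendix]{K}, and also
\cite{Oz,U}.

\begin{enumerate}
\item[(a)] We have $\dim G=d$. The polynomial $\Delta$ is irreducible, and
$\Delta(gv)=\chi(g)\Delta(v)$, where $\chi$ is the determinant on $V$. We
have $\Delta(v)\ne0$ exactly when $Y(v)$ consists of $n$ distinct points.
Such $v$ form one $G_\C$-orbit, and the stabilizer of $v$ is the group of
permutations of $Y(v)$.
\item[(b)] The $G_\R$-orbit $\Omega_i$ consists of those $v$ for which
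$Y(v)$ has $i$ pairs of conjugate points. On it $\Delta$ has sign $(-1)^i$,
and the stabilizers in $G_\R$ have order $n!/m_i$, where
\[
(m_0,m_1,m_2)=(1,6,3)\quad(n=4),\qquad(1,10,15)\quad(n=5).
\]
\item[(c)] We have $\Delta(\partial)\Delta^s=b(s)\Delta^{s-1}$, where
$b(s)$ is a constant multiple of $\prod_{a\in\cA}(s^2-a^2)^2$.
\end{enumerate}

By (a), the determinant of the map $\fg\to V$, $X\mapsto Xv$, is a nonzero
constant times $\Delta(v)$. By (c), $Z_i(\phi,s)$ is holomorphic for
$\Re(s)>a^*$. Landau's theorem, applied to $\phi\ge0$, shows that the
integral converges in this half plane.

The next lemma will be applied to $(G,V,\Delta)$ and to one smaller space.

\begin{lem}\label{lem:grad}
Let $V'$ be a Euclidean space and $G'\subset\GL(V')$ a real algebraic group
stable under transposition. Let $\Delta'$ be a real homogeneous relative
invariant of degree $d'>0$ such that $\{\Delta'\ne0\}\subset V'_\C$ is one
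orbit. Put $\iota=\operatorname{grad}\log\Delta'$.
\begin{enumerate}
\item The map $\iota$ is an involution of this orbit. It preserves each
connected component of the real locus and has a fixed point in each.
\item If $\Delta'(w)\ne0$, the restriction of $\Delta'$ to
$\{\langle\cdot,w\rangle=1,\ \Delta'\ne0\}$ has the single critical point
$\iota(w)/d'$, and this point is nondegenerate.
\end{enumerate}
\end{lem}

\begin{proof}
In a given component, maximize $|\Delta'|$ on the unit sphere and rescale.
This gives $v$ with $\iota(v)=v$, and then $\iota(gv)={}^tg^{-1}v$. The
components are the orbits of the identity component of $G'_\R$, so (1)
follows.

By Euler's identity, $x$ is critical if and only if $\iota(x)=d'w$. The
Hessian $\cH$ of $\log\Delta'$ at $x$ is nondegenerate by (1), and
$\cH(x,\cdot)=-d'\langle w,\cdot\rangle$. Thus $w^\perp$ is the
$\cH$-orthogonal complement of the nonisotropic vector $x$, which gives (2).
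\end{proof}

\begin{lem}\label{lem:b0}
The leading coefficient of $b(s)$ is $\Delta(v)\Delta(\iota(v))=b_0$.
\end{lem}

\begin{proof}
Comparing the terms of degree $d$ in $s$ in (c) shows that the leading
coefficient is $\Delta(v)\Delta(\iota(v))$. Suppose that $v$ is fixed by a
finite group acting orthogonally and irreducibly on both standard
representations, $\R^2$ and $\R^3$, or $\R^4$ and $\R^5$. By Schur's lemma
$\langle Xv,v\rangle=0$ for all $X\in[\fg,\fg]$. Hence $\iota(v)$ is
proportional to $v$, and the leading coefficient is
$(d/|v|^2)^d\Delta(v)^2$.

For $n=4$, $\Delta$ is the discriminant of $4\det(Ax+By)$. We take
$A=\operatorname{diag}(1,-1,0)/\sqrt2$ and
$B=\operatorname{diag}(1,1,-2)/\sqrt6$, with the group of signed
permutations. Then $|v|^2=2$ and $\Delta(v)=256/27$, and we obtain
$2^{28}3^6$.

For $n=5$, let $y_k$ $(k\in\F_5)$ be the standard basis of $\Z^5$ and put
$\omega_k=y_k\wedge(y_{k+2}+y_{k-2})$. Then $\sum\omega_k=0$, and the
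$\omega_k$ span the forms $\sum p_k\,y_k\wedge y_{k+2}$ with $\sum p_k=0$.
These forms are supported on the edges of a pentagon, and their Pfaffians
are the products of coefficients of disjoint edges. So
$Y(\omega_1,\dots,\omega_4)$ consists of five distinct rational points over
every field. The corresponding ring is $\Z^5$, and $\Delta=1$.

To find an invariant metric, let $e_x$ $(x\in\PP^1(\F_5))$ be the orthogonal
projections of the standard basis of $\R^6$ to the hyperplane of sum zero,
and identify $y_k$ with $e_{k+1}+e_{k-1}$. The Gram matrix of the $y_k$ is
the circulant $\frac13(4,-2,1,1,-2)$, of determinant $2/3$, and
\[
\omega_k=(e_{k+1}+e_{k-1})\wedge(e_{k+2}+e_{k-2}).
\]
The group $\mathrm{PGL}_2(\F_5)\cong S_5$ permutes the five partitions
$\{\infty,k\}\{k\pm1\}\{k\pm2\}$, and hence the lines $\R\omega_k$. It acts
irreducibly on the hyperplane and on the span of the $\omega_k$. We have
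$|\omega_k|^2=4/3$ and $\langle\omega_k,\omega_l\rangle=-1/3$ for $k\ne l$,
so $\omega_1,\dots,\omega_4$ have Gram determinant $125/81$. Since
$\chi(g_4,g_5)=(\det g_4)^{10}(\det g_5)^{16}$, passing to orthonormal bases
gives a point $v$ with $|v|^2=4$ and $\Delta(v)=(81/125)^5(2/3)^8$. Finally
$10^{40}\Delta(v)^2=2^{56}3^{24}5^{10}$.
\end{proof}

\begin{defn}
We put $z=e^{\pi\ii s}$, $t=z+z^{-1}$ and
\begin{gather*}
\Pi(s)=b_0^{\,s-1/2}\prod_{a\in\cA}
\bigl((2\pi)^{-2s}\Gamma(s+a)\Gamma(s-a)\bigr)^2,\\
\nu(t)=\prod_{a\in\cA}(4\cos^2\pi a-t^2).
\end{gather*}
We define the matrix $M$ by $C(s)=\Pi(s)M$.
\end{defn}

\begin{prop}\label{prop:formal}
The matrix $M$ is a holomorphic function of $z\in\C^\times$, and it is real
for $|z|=1$. Moreover,
\begin{enumerate}
\item $M(-z)=\eps M(z)\eps$ and $M(-z^{-1})M(z)=\nu(t)^2I$;
\item $m_jM_{ji}=m_iM_{ij}$;
\item $z^{d/2}M(z)\to I$ for $s=\frac12+\ii\tau$ and $\tau\to+\infty$.
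\end{enumerate}
\end{prop}

\begin{proof}
Let $T_i=|\Delta|^{s-1}1_{\Omega_i}$, so that
$\widehat{T_i}=C_{ji}(s)|\Delta|^{-s}$ on $\Omega_j$. Then $C(s)$ is
holomorphic for $\Re(s)>1$. It is real for real $s$ because $T_i$ is even.
The Fourier transform of (c) gives
$C(s+1)=(2\pi)^{-d}b(s)\,\eps C(s)\eps$, and Fourier inversion gives
$C(1-s)C(s)=I$. On the other hand $\Pi(s+1)=(2\pi)^{-d}b(s)\Pi(s)$ and
$\Pi(s)\Pi(1-s)=\nu(t)^{-2}$. This proves the first assertions and (1).

For $\phi,\psi\in C_c^\infty(\bigcup\Omega_i)$ and $\Re(s)>1$, we have
\[
\int_{G_\R}|\chi(g)|^s\int_V\widehat\phi(gv)\psi(v)\,dv\,dg
=c\sum_i m_i^{-1}Z_i(\widehat\phi,s)Z_i(\psi,1-s)
\]
with a constant $c>0$. The substitution $g\mapsto{}^tg$ shows that the left
side is symmetric in $\phi$ and $\psi$. Together with \eqref{eq:SS}, this
gives (2).

For (3), choose $v\in\Omega_j$ with $\iota(v)=v$. Then $|v|^2=d$ and
$\Delta(v)^2=b_0$. The Hessian $\cH$ of $\log|\Delta|$ at $v$ is the
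operator $Xv\mapsto-{}^tXv$. Its eigenvalues are $\pm1$, and $+1$ has
multiplicity $k=\dim(G_\R\cap\mathrm O(V))$, which is $4$ or $16$. Put
$r=\sqrt{\tau/2\pi}$. By Taylor's formula,
\[
|\Delta(rv)|^{1-s}\,\ee(-r\langle v,y\rangle)\,T_i(rv+y)
\longrightarrow\delta_{ij}\,\ee(\cH(y,y)/2).
\]
This convergence holds for tempered distributions in $y$. Indeed, it is
dominated on $|y|\le\delta r$ for small $\delta$, and the rest is negligible
since $|\Delta|^{-1/2}$ is homogeneous and locally integrable. Now take
Fourier transforms, and expand $|\Delta(rv+y)|^{-s}$ in the same way for
bounded $y$. We obtain
\[
C_{ji}(s)\,b_0^{-\ii\tau}(\tau/2\pi)^{-\ii d\tau}e^{\ii d\tau}
\longrightarrow\delta_{ij}\,e^{\pi\ii(2k-d)/4}.
\]
By Stirling's formula the left side is $e^{-\pi d\tau/2}M_{ji}\,(1+o(1))$.
Since $z^{d/2}=e^{\pi\ii d/4}e^{-\pi d\tau/2}$, it follows that
$z^{d/2}M\to\ii^kI=I$.
\end{proof}

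We need two further properties. Their proof occupies Section
\ref{sec:proof}.

\begin{thm}\label{thm:top}
\begin{enumerate}
\item The entries of $M$ belong to $\Q[t]$.
\item For some choice of the two signs, we have as $t\to\infty$
\[
\frac{M_{10}}{M_{11}}=\pm\frac1t+O(t^{-2}),\qquad
\frac{M_{12}}{M_{11}}=\pm\frac{2m_2}{m_1}\cdot\frac1t+O(t^{-2}).
\]
\end{enumerate}
\end{thm}

\section{Diagonalization of the gamma matrix}\label{sec:diag}

In this section $M$ is regarded as a function of $t$. We put
$t^*=2\cos\pi a^*$, which is $\sqrt2$ for $n=4$ and $1$ for $n=5$.

\begin{thm}\label{thm:local}
We have
\[
Mf^\circ=(-1)^{n-1}\nu(t)f^\circ,\qquad
Mf^\pm=\nu(t)\left(\frac{t^*+t}{t^*-t}\right)^{\pm(n-3)}f^\pm.
\]
\end{thm}

This is equivalent to Theorem \ref{thm:introlocal}, because
\begin{align*}
E_a(s)/E_a(1-s)&=(2\pi)^{-2s}\Gamma(s+a)\Gamma(s-a)(2\cos\pi a+t),\\
E_a(s+1)/E_a(2-s)&=(2\pi)^{-2s}\Gamma(s+a)\Gamma(s-a)(2\cos\pi a-t).
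\end{align*}
We prove it after Lemma \ref{lem:u}. Put
\[
\rho=(-1)^{n-1}\nu^{-1}\eps M,\qquad
(f,f')=f_0f_0'-m_1f_1f_1'+m_2f_2f_2'.
\]

\begin{lem}\label{lem:refl}
There is a vector $u=(\frac{m_1}2\alpha,\,p,\,\beta)\in\Q[t]^3$, whose
entries have no common factor, such that
\begin{equation}\label{eq:refl}
\rho f=f+\frac{2(f,u)}{m_1q}\,u,\qquad
q=-\frac{(u,u)}{m_1}=
\begin{cases}p^2-\frac12(3\alpha^2+\beta^2)&(n=4),\\
p^2-\frac12(5\alpha^2+3\beta^2)&(n=5).\end{cases}
\end{equation}
The polynomial $p$ is monic of degree $h\ge1$, and $\alpha,\beta$ have
degree $h-1$ and leading coefficients $\pm1$. Each of $p,\alpha,\beta$ is
even or odd. The polynomial $q$ divides $\nu$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:formal} and Theorem \ref{thm:top} (1), $\rho$ is
an involution of $\Q(t)^3$ that is self-adjoint for $(\ ,\ )$. It tends to
$\eps$ as $t\to\infty$, so its trace is $1$. It is therefore the reflection
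in a vector $u$, which we take in $\Q[t]^3$ without common factor. Since
$\rho\to\eps$, the middle entry $p$ has larger degree than the other two,
and we make it monic. The relation $\rho(-t)=\eps\rho(t)\eps$ gives
$u(-t)=\pm\eps u(t)$. Since $\nu\rho$ has polynomial entries, $q$ divides
every $\nu u_iu_j$, and hence it divides $\nu$. Finally,
\[
\rho_{10}=\frac{\alpha p}q,\qquad \rho_{11}=1-\frac{2p^2}q,\qquad
\rho_{12}=\frac{2m_2}{m_1}\cdot\frac{\beta p}q.
\]
So Theorem \ref{thm:top} (2) gives the leading terms of $\alpha$ and
$\beta$.
\end{proof}

\begin{lem}\label{lem:norm}
The polynomial $q$ divides $t^2-2$ if $n=4$, and it divides
$(t^2-1)^2(t^2-4)^2$ if $n=5$.
\end{lem}

\begin{proof}
Let $t_0$ be a root of $q$. It is a root of $\nu$, so it is real and
nonzero. We have $p(t_0)\ne0$, since otherwise \eqref{eq:refl} would give
$u(t_0)=0$. The functions $t\alpha/p$ and $t\beta/p$ are even, so their
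values $x,y$ at $t_0$ lie in $\Q(t_0^2)$. They satisfy
\[
2t_0^2=3x^2+y^2\quad(n=4),\qquad 2t_0^2=5x^2+3y^2\quad(n=5).
\]

For $n=4$ we have $t_0^2\in\{2,3,4\}$. Since $2$ is inert in
$\Q(\sqrt{-3})$, the $2$-adic valuation of $3x^2+y^2$ is even. Hence
$t_0^2=2$.

For $n=5$ we have $t_0^2\in\{1,2,3,4,(5\pm\sqrt5)/2\}$. If $x,y\in\Q$ and
$5x^2+3y^2$ is a $5$-adic unit, then it is congruent to $\pm2$ modulo $5$.
This excludes $t_0^2=2$ and $3$. If $x,y\in\Q(\sqrt5)$, then
$(\sqrt5x)^2+3y^2$ has even valuation at $\sqrt5$, because $-3$ is not a
square modulo $5$. But $5\pm\sqrt5$ has valuation $1$. Only $t_0^2=1$ and
$4$ remain.
\end{proof}

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item If $n=5$, then $h$ is even.
\item If $q(t^*)=0$ and $p(t^*)>0$, then $\alpha(t^*)\le0$ and
$\beta(t^*)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
At $s=1/2$ we have $t=0$, so $C(1/2)$ commutes with $\eps$. Applying
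\eqref{eq:SS} to $f=(0,1,0)$ and $\phi=e^{-\pi|v|^2}$, we get
$C_{11}(1/2)=1$. Both $\Pi(1/2)$ and $\nu(0)$ are positive, so
$\rho_{11}(0)<0$ when $n=5$. If $h$ were odd, we would have $p(0)=0$ and
$\rho_{11}(0)=1$. This proves (1).

For (2), put $f=\eps u(t^*)$. By \eqref{eq:refl}, the leading Laurent
coefficient of the matrix $(C_{ji}(s))$ at $s=a^*$ is a nonzero multiple of
$(f_j\,m_if_i)$. The distribution $Z_f(\cdot,1-a^*)$ is not zero, so there
is $\phi\ge0$ with $Z_f(\widehat\phi,1-a^*)\ne0$. Since
\[
Z_i(\phi,s)=\sum_jC_{ji}(s)Z_j(\widehat\phi,1-s),
\]
the leading Laurent coefficient of the vector $(Z_i(\phi,s))_i$ is a nonzero
multiple of $(m_if_i)_i$. For real $s>a^*$ the integrals $Z_i(\phi,s)$
converge and are nonnegative. Hence no two entries of $f$ have opposite
signs, and (2) follows from $f_1=-p(t^*)<0$.
\end{proof}

\begin{lem}\label{lem:u}
We have $u=(-3,t,-1)$ and $q=t^2-2$ if $n=4$. We have $u=(-5t,t^2+1,-t)$
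and $q=(t^2-1)^2$ if $n=5$.
\end{lem}

\begin{proof}
The polynomial $q$ is even and monic of degree $2h$. For $n=4$, Lemma
\ref{lem:norm} gives $h=1$ and $p=t$. Lemma \ref{lem:sign} (2) then gives
$\alpha=\beta=-1$.

Let $n=5$ and put $x=t^2$. By Lemmas \ref{lem:norm} and \ref{lem:sign} (1),
$h$ is $2$ or $4$. Suppose that $h=4$. Write $p=x^2+c_1x+c_2$,
$\alpha=\pm t(x+c_3)$ and $\beta=\pm t(x+c_4)$. Then
\[
(x^2+c_1x+c_2)^2-(x^2-5x+4)^2=\frac x2\bigl(5(x+c_3)^2+3(x+c_4)^2\bigr).
\]
The coefficients of $x^3$ and $x^0$ give $c_1=-3$ and $c_2=\pm4$. If
$c_2=-4$, the left side is $4x(x-4)^2$. Then $c_3=c_4=-4$ and $x-4$ divides
$u$, which is impossible. So $c_2=4$, the left side is $4x(x-2)^2$, and
$c_3=c_4=-2$. By Lemma \ref{lem:sign} (2), $\alpha=\beta=t(t^2-2)$.

Now take $s=1$, where $t=-2$. The Fourier transform of the constant function
is supported at the origin, so $M(-2)$ annihilates $(1,1,1)$. At $t=-2$ the
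polynomial $\nu$ vanishes and $\nu/q$ does not. By \eqref{eq:refl},
$(1,1,1)$ must then be orthogonal to $u(-2)=(-20,8,-4)$. But their product
is $-20-80-60\ne0$.

Hence $h=2$. Then $p=x+c$, each of $\alpha,\beta$ is $\pm t$, and
$q=x^2+(2c-4)x+c^2$. Of the polynomials $(x-1)^2$, $(x-1)(x-4)$ and
$(x-4)^2$, only the first has this form, with $c=1$. Lemma \ref{lem:sign}
(2) gives $\alpha=\beta=-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:u} we have $(f^\circ,u)=0$, so
$\eps\rho f^\circ=f^\circ$. Also $(f^+,u)$ is $-6\sqrt2(t+\sqrt2)$ for
$n=4$ and $-20(t+1)^2$ for $n=5$. Substitution in \eqref{eq:refl} gives
\[
\eps\rho f^+=\left(\frac{t+t^*}{t-t^*}\right)^{n-3}f^+.
\]
The formulas for $f^\circ$ and $f^+$ follow from $M=(-1)^{n-1}\nu\eps\rho$.
The one for $f^-=\eps f^+$ follows on replacing $t$ by $-t$.
\end{proof}

\section{Functional equations and poles of the Dirichlet series}
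\label{sec:global}

\begin{thm}\label{thm:global}
For $n=4,5$ and $\kappa\in\{+,-,\circ\}$, we have
$\Lambda_\kappa(1-s)=\Lambda_\kappa(s)$.
\end{thm}

\begin{proof}
We recall the argument of \cite{SS} to fix the constants. For a suitable
Haar measure and large $\Re(s)$,
\[
\int_{G_\R/G_\Z}|\chi(g)|^s\sum_{v\in L,\ \Delta(v)\ne0}\phi(gv)\,dg
=\sum_im_i^{-1}\xi_i(L,s)Z_i(\phi,s).
\]
Take $\phi=\Delta(\partial)\phi_0$ with $\phi_0\in C_c^\infty(\Omega_i)$.
Both $\phi$ and $\widehat\phi$ vanish where $\Delta=0$. By Poisson summation
the left side is entire, and it equals $\operatorname{vol}(V/L)^{-1}$ times
the same expression for $(\widehat\phi,L^*,1-s)$. Since
$Z_i(\phi,s)=\pm b(s-1)Z_i(\phi_0,s-1)$, the functions $b(s-1)\xi_i(L,s)$
are entire. By \eqref{eq:SS}, the vector $x(L,s)=(\xi_i(L,s)/m_i)_i$
satisfies
\[
C(s)\,x(L,s)=\operatorname{vol}(V/L)^{-1}x(L^*,1-s).
\]
Proposition \ref{prop:formal} (2) and Theorem \ref{thm:introlocal} now give
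\begin{equation}\label{eq:dual}
\eta_\kappa b_0^{\,s-1/2}\frac{\gamma_\kappa(s)}{\gamma_\kappa(1-s)}\,
\xi_{f^\kappa}(L,s)=\operatorname{vol}(V/L)^{-1}\xi_{f^\kappa}(L^*,1-s).
\end{equation}

For $n=5$ we have $L^*=L$ and $Q=b_0$, so this is the assertion. For $n=4$
we have $\operatorname{vol}(V/L)=1/8$, and Theorem \ref{thm:OD} gives
\[
2^{8s}\xi_{f^\kappa}(L^*,s)=2\eta_\kappa\,\xi_{f^\kappa}(L,s).
\]
The right side of \eqref{eq:dual} is therefore
$\eta_\kappa2^{8(s-1/2)}\xi_{f^\kappa}(L,1-s)$, and $b_0=2^8Q$.
\end{proof}

\begin{rem}
Theorem \ref{thm:OD} is not used in the computation of $C(s)$. Its agreement
with the eigenvectors, the signs $\eta_\kappa$ and the constant in
\eqref{eq:dual} is an independent check of the case $n=4$.
\end{rem}

\begin{cor}\label{cor:poles}
Let $a\in\cA$, and let $k$ be the multiplicity of $a$ as a root of $b(s)$.
\begin{enumerate}
\item If $a\ne a^*$, each $\xi_i(L,s)$ has a pole of order at most $k/2$ at
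$s=1-a$.
\item If $a=a^*$, then $\xi_{f^\circ}(L,s)$ has a pole of order at most
$k/2$ at $s=1-a$, and $\xi_{f^-}(L,s)$ is holomorphic there.
\end{enumerate}
\end{cor}

\begin{proof}
The series are holomorphic at $s=a$, because $b(a-1)\ne0$. The value
$\gamma_\kappa(1-a)$ is finite and nonzero. By Theorem \ref{thm:global}, the
order of the pole of $\xi_{f^\kappa}$ at $1-a$ is at most that of
$\gamma_\kappa$ at $a$. The latter is read off from the definition.
\end{proof}

The general theory gives only the bound $k$. For $n=4$, part (1) is known:
see Shankar and Tsimerman \cite{ST}, who proved by counting orbits that the
pole at $5/6$ is at most simple. Part (2) says that
$3\xi_0-\sqrt2\xi_1+\xi_2$ has no pole at $3/4$. For $n=5$, the orders at
$1,\frac9{10},\frac56,\frac34,\frac7{10}$ are at most $4,1,2,2,1$, and
$5\xi_0-2\xi_1+\xi_2$ has no pole at $2/3$. We do not claim that these
bounds are attained.

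\section{Proof of Theorem \ref{thm:top}}\label{sec:proof}

Lemmas \ref{lem:rank} and \ref{lem:period} identify a row of $M$ with the
coordinates of three cycles in a one-dimensional homology group, which gives
(1). Lemma \ref{lem:inter} expresses their ratios, to first order, by Euler
characteristics. These are evaluated in Lemma \ref{lem:wall}.

Fix $j$ and $w\in\Omega_j$, and put $\ell=\langle\cdot,w\rangle$. Let
\[
H=\{\ell=1\}\subset V_\C,\quad U=H\setminus\{\Delta=0\},\quad
F=\Delta|_U,\quad H_i=H\cap\Omega_i.
\]
We orient the $H_i$ by the form $\omega$ on $H$ with $d\ell\wedge\omega=dv$.
By Lemmas \ref{lem:grad} and \ref{lem:b0}, $F$ has one critical point $x_0$.
It is nondegenerate and lies in $H_j$, and
\begin{equation}\label{eq:crit}
c:=|F(x_0)|=b_0\,d^{-d}\,|\Delta(w)|^{-1}.
\end{equation}

Choose an embedded resolution $X\to\PP(V)$ of $\{\Delta=0\}$, defined over
$\R$, that is an isomorphism away from the singular locus. We take $w$
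generic in $\Omega_j$. By Bertini's theorem, $D=X\setminus U$ is then a
divisor with simple normal crossings. Let $N_E$ be the order of
$F=\Delta/\ell^d$ along a component $E$ of $D$. We have $N_E=1$ for the
strict transform of $\{\Delta=0\}$, $N_E\ge2$ for the exceptional
components, and $N_E=-d$ for $\{\ell=0\}$.

Let $\cL$ be the local system of rank one over $\Q(z)$ on $U$ spanned by the
branches of $F^s$. Here $z$ is an indeterminate. When integrating, we take
$s>1$ real with $z=e^{\pi\ii s}$ transcendental. The monodromy around $E$ is
$z^{2N_E}\ne1$. So the extension of $\cL$ by zero to $X$ equals its derived
direct image, and ordinary and locally finite homology with coefficients in
$\cL$ agree. In particular the locally finite cycle $H_i\otimes|F|^s$
determines a class $\widetilde H_i\in H_{d-1}(U,\cL)$.

\begin{lem}\label{lem:rank}
The space $H_{d-1}(U,\cL)$ has dimension one. For small $\delta>0$, it is
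generated by a cycle $\sigma$ that is the sum of a chain in
$U_-=\{|F|\le c-\delta\}$ and the local disc of steepest descent of $|F|$ at
$x_0$, with coefficient $|F|^s$.
\end{lem}

\begin{proof}
Since every $N_E$ is nonzero, the logarithmic form $d\log F$ vanishes only
at $x_0$. Away from $x_0$, a partition of unity therefore lifts the radial
and angular vector fields of $\C^\times$ to smooth vector fields on $X$
tangent to $D$. As $X$ is compact, their flows show that $F$ is a locally
trivial fibration off its critical value. They also justify Morse theory for
$|F|$ on $U$. Thus, up to homotopy, $U$ is obtained from $U_-$ by attaching
the stated disc, of dimension $d-1$.

The space $U_-$ is homotopy equivalent to a fibre bundle over a circle. If
$T$ is the monodromy on the rational homology of the fibre, then $z^2T-1$ is
invertible over $\Q(z)$. The Wang sequence gives $H_*(U_-,\cL)=0$, and the
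lemma follows.
\end{proof}

We write $\widetilde H_i=r_i(z)\sigma$, with $r_i\in\Q(z)$.

\begin{lem}\label{lem:period}
There is a constant $c_j\ne0$ such that
\[
M_{ji}=(-1)^ic_j\,(z^{d/2}+z^{-d/2})\,r_i(z)\qquad(i=0,1,2).
\]
\end{lem}

\begin{proof}
Let $R_i(s,\lambda)$ be the integral of $|\Delta|^{s-1}\ell^\lambda$ over
the part of the unit sphere in $\Omega_i$ where $\ell>0$. In local
coordinates on $X$, it continues meromorphically to $\C^2$, with poles only
where $\lambda$ or some $N_Es$ is an integer. The continuation is locally
continuous in $w$. Polar coordinates and the Fourier transform of
$|r|^{ds-1}$ on the line give
\begin{equation}\label{eq:polar}
C_{ji}(s)|\Delta(w)|^{-s}
=2(2\pi)^{-ds}\,\Gamma(ds)\cos(\pi ds/2)\,R_i(s,-ds).
\end{equation}
Here $R_i(s,-ds)$ is the finite part of $(-1)^i\int_{H_i}|F|^s\,\omega/F$.

This finite part equals the integral over $\widetilde H_i$. To see this,
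consider the connection $\nabla\psi=F^{-s}\,\mathrm d(F^s\psi)$. Its
residues are not integers, so the complex of smooth forms with poles along
$D$ is acyclic at the points of $D$; see \cite{D}. Hence
$\omega/F=\omega_c+\nabla\psi$, where $\omega_c$ is $\nabla$-closed with
compact support in $U$, and $\psi$ is smooth with poles along $D$. The
finite part of $\int_{H_i}|F|^s\nabla\psi$ vanishes, by Stokes' theorem for
large exponents and analytic continuation. So both integrals equal
$\int_{H_i}|F|^s\omega_c$, and
\[
R_i(s,-ds)=(-1)^ir_i(z)\int_\sigma F^s\,\omega/F.
\]

Let $s\to+\infty$ in steps of $2$, so that $z$ is fixed. By Lemma
\ref{lem:rank} and Laplace's method, the last integral is asymptotic to
$c'c^ss^{-(d-1)/2}$. By Stirling's formula and \eqref{eq:crit},
\[
\frac{\Pi(s)|\Delta(w)|^{-s}}{(2\pi)^{-ds}\Gamma(ds)}
\sim c''c^ss^{-(d-1)/2}.
\]
The constants $c'$ and $c''$ are nonzero and independent of $z$. Substituting
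in \eqref{eq:polar} proves the formula for transcendental $z$ on the unit
circle, and hence for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top} (1)]
By Lemma \ref{lem:period}, the entries of the $j$-th row of $M$ lie in
$c_j\Q(z)$. Proposition \ref{prop:formal} (3) shows that $c_j\in\Q$. As $M$
is holomorphic on $\C^\times$, its entries lie in $\Q[z,z^{-1}]$. They are
real on the unit circle, so they are invariant under $z\mapsto z^{-1}$.
\end{proof}

We turn to (2). For a semialgebraic cone $S$, we put
\[
\eu(S,w)=\chi_c\bigl(S\cap\{\langle\cdot,w\rangle\ge0\}\bigr).
\]
For $r=0,1$, let $W_r$ be the set of smooth real points of $\{\Delta=0\}$
having $\Omega_r$ on one side and $\Omega_{r+1}$ on the other.

For each component $E$ of $D$, let $\varrho_E$ be the length of the section
defining $E$, in a fixed smooth metric. Call a smooth vector field $\Theta$
on $X(\R)$ \emph{admissible} if it is tangent to every $E$ and satisfies
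$N_E\,\Theta(\log\varrho_E)<0$ along $E$. This condition is convex. Near a
point of $D$, choose real coordinates in which $F$ is a unit times
$\prod x_a^{N_a}$. Then $-\sum N_ax_a\partial_a$ is admissible near that
point, and it decreases $|F|$. So admissible fields exist.

Let $S$ be $\Omega_i$ or $W_r$, and suppose that the admissible field
$\Theta$ has isolated zeros on $S\cap H$. We claim that
\begin{equation}\label{eq:PH}
\sum_{x\in S\cap H}\operatorname{ind}_x(\Theta|_{S\cap H})=\pm\eu(S,w).
\end{equation}
Remove from $S\cap H$ small neighbourhoods $\{\varrho_E<\delta\}$ of the
components not containing it. What remains is a compact manifold with
corners $B$. The field points outward on the faces with $N_E>0$ and inward
on the face near $\ell=0$. By the Poincar\'e--Hopf theorem, the sum is
$\pm\chi_c(B')$, where $B'$ is $B$ without its outward faces. Now $B'$ is
homeomorphic to $\{v\in S:|v|=1,\ \ell(v)\ge0\}$, which gives \eqref{eq:PH}.

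\begin{lem}\label{lem:open}
In the situation of Lemma \ref{lem:grad}, let $S$ be a union of components
of the real locus of $\{\Delta'\ne0\}$, and let $w'$ be a point of that
locus. Then $\eu(S,w')=\pm1$ if $w'\in S$, and $\eu(S,w')=0$ otherwise.
\end{lem}

\begin{proof}
The group action allows us to take $w'$ generic. The proof of \eqref{eq:PH}
then applies to $\Delta'$. Patch the local fields above with the negative
gradient of $|\Delta'|$ on the hyperplane. The result is an admissible field
whose only zero off $D$ is the critical point, with index $\pm1$. By Lemma
\ref{lem:grad}, that point lies in the same component as $w'$.
\end{proof}

\begin{lem}\label{lem:inter}
Let $j=1$. As $z\to0$, we have
\[
r_0/r_1=\pm\eu(W_0,w)\,z+O(z^2),\qquad r_2/r_1=\pm\eu(W_1,w)\,z+O(z^2).
\]
\end{lem}

\begin{proof}
Let $I_i\in\Q(z)$ be the intersection number of $\widetilde H_i$ with the
locally finite cycle $H_1\otimes|F|^{-s}$. By Lemma \ref{lem:rank},
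$(I_0,I_1,I_2)$ is a multiple of $(r_0,r_1,r_2)$.

Choose an admissible field $\Theta$ whose zeros are nondegenerate on every
stratum of $(X(\R),D)$. After a homotopy near each zero, we may assume that
$\Theta=\sum\theta_ax_a\partial_a$ there, in real analytic coordinates
adapted to $D$. The $\theta_a$ are nonzero constants, and $N_a\theta_a<0$
whenever $x_a=0$ is a component of $D$. Extend $\ii\Theta$ to a smooth field
on $X(\C)$ that is tangent to $D$ and is given by the same linear formula
near these zeros. Let $\Phi$ be its flow for a small positive time. Then
$X(\R)\cap\Phi(X(\R))$ is the set of zeros of $\Theta$.

We replace $H_1$ by $\Phi(H_1)$. Extension by zero and derived direct image
agree for $\cL$ and for its dual. The two cycles therefore define cohomology
classes on $X$, with coefficients in the extensions by zero, supported on
$X(\R)$ and on $\Phi(X(\R))$. Their cup product $I_i$ is a sum of local
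terms at the zeros of $\Theta$. Near a zero, each cycle is a sum of
orthants. By the K\"unneth formula, a pair of orthants contributes, up to
orientation, a product of one factor for each coordinate.

A coordinate that does not define a component of $D$ gives two lines
crossing transversally, and its factor is the sign of $\theta_a$. A
coordinate with exponent $N$ gives two half lines in $\C^\times$, the second
slightly rotated. The first is closed up near $0$ by a small circle with
coefficient $(z^{2N}-1)^{-1}$, and the second crosses this circle once. At
the crossing, the product of the two branches is $z^N$ if the half lines
were opposite. If they were equal, it is $z^{2N}$ for $\theta_a<0$ and $1$
for $\theta_a>0$. Since $N\theta_a<0$, the factor is
\[
\pm\frac{z^{|N|}}{1-z^{2|N|}}\quad\text{(opposite)},\qquad
\pm\frac{z^{2|N|}}{1-z^{2|N|}}\quad\text{(equal)}.
\]

Thus only zeros off $D$ contribute to the constant term. By \eqref{eq:PH}
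and Lemma \ref{lem:open}, $I_1=\pm1+O(z)$. For $i\ne1$ there is no constant
term. A term of order $z$ arises only from a zero lying on a single
component, with $N_E=1$, and with $H_i$ and $H_1$ on opposite sides. These
are the zeros in $W_0\cap H$ for $i=0$, and in $W_1\cap H$ for $i=2$. At
each of them we may use $(-1)^iF$ as the normal coordinate, and both cycles
carry the orientation $\omega$. So the coefficient of $z$ is a fixed sign
times the index of $\Theta$ on the wall. The lemma now follows from
\eqref{eq:PH}.
\end{proof}

\begin{lem}\label{lem:wall}
For $w\in\Omega_1$, we have $\eu(W_0,w)=\pm1$. We have $\eu(W_1,w)=\pm1$ if
$n=4$, and $\eu(W_1,w)=\pm3$ if $n=5$.
\end{lem}

\begin{proof}
(i) We first introduce a grading by a cocharacter $\lambda$ of $G$. For
$n=4$, $\lambda(\tau)$ multiplies the variable $x_3$ by $\tau$ and the form
$B$ by $\tau^{-1}$. For $n=5$, it multiplies the basis vectors $e_1,e_2$ of
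$\R^5$ by $\tau$ and the forms $A_2,A_3,A_4$ by $\tau^{-1}$. The weight
spaces have the following dimensions.
\[
\begin{array}{c||cccc|cc}
&V(-1)&V(0)&V(1)&V(2)&\fg(0)&\fg(\pm1)\\ \hline
n=4&3&5&3&1&6&3\\
n=5&9&21&9&1&22&9
\end{array}
\]
Let $G(0)$ be the centralizer of $\lambda$, and let $P^\pm$ be the parabolic
subgroup with Lie algebra $\fg(0)+\fg(\pm1)$. Define $v_*\in V(0)$ and a
basis $e_*$ of $V(2)$ by
\begin{align*}
v_*&=(x_1x_2,\ x_3(x_1+x_2)),&e_*&=(x_3^2,0)&&(n=4),\\
v_*&=(e_{34}+e_{45}-e_{35},\ e_{13},\ e_{24},\ e_{15}+e_{25}),
&e_*&=(e_{12},0,0,0)&&(n=5),
\end{align*}
where $e_{ab}=e_a\wedge e_b$. Since $\chi(\lambda(\tau))=\tau^2$, there is a
polynomial $\Delta_0$ with $\Delta(v+ce_*)=c\,\Delta_0(v)$ for $v\in V(0)$
and $c\in\C$. The set $Y(v_*+ce_*)$ consists of the $n-2$ coordinate points
of the hyperplane $x_3=0$, respectively $y_1=0$, and of the points
$(\tau:-\tau:1)$, respectively $(1:\tau:\tau:-\tau)$, with $\tau^2=c$. Hence
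$\Delta_0(v_*)\ne0$.

(ii) We next describe the walls. As $\Delta$ is the determinant of
$X\mapsto Xv$, this map has corank one at every smooth point of
$\{\Delta=0\}$. The hypersurface is irreducible, so its smooth points form
one orbit. This orbit contains $V(0)^\circ=\{\Delta_0\ne0\}$.

For $v\in V(0)^\circ$, the identity component of the stabilizer is the image
of $\lambda$. The stabilizer normalizes this image and preserves the
nontrivial character $\chi\circ\lambda$, so it lies in $G(0)$. The table
then shows that $V(0)^\circ$ is one $G(0)$-orbit and that
$\fg(-1)v=V(-1)$. Thus $P^-v=V(0)^\circ+V(-1)$, and the smooth locus is
\begin{equation}\label{eq:smooth}
G\times_{P^-}\bigl(V(0)^\circ+V(-1)\bigr).
\end{equation}

For $v\in V(0)^\circ$, let $Y_0(v)$ be the set of the $n-2$ points of $Y(v)$
on the hyperplane in (i). Adding an element of $V(1)+V(2)$ to $v$ does not
change this intersection. Let $S_r$ be the set of real $v\in V(0)^\circ$ for
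which $Y_0(v)$ has $r$ pairs of conjugate points. If $v\in S_r$ and $c\ne0$
is real, then $v+ce_*$ lies in $\Omega_r$ or in $\Omega_{r+1}$. Both cases
occur, because $\Delta$ changes sign with $c$. Put
$K=G_\R\cap\mathrm O(V)$. By \eqref{eq:smooth}, $W_r$ is fibred over the
real flag manifold $K/(K\cap G(0))$, with fibres $k(S_r+V(-1))$.

We compute $\eu(W_r,w)$ along this fibration. A closed half space has
$\chi_c=0$, so a fibre contributes nothing unless $\ell$ vanishes on
$kV(-1)$. This means that $k^{-1}w$ lies in $V^+=V(0)+V(1)+V(2)$. In that
case the contribution is $\pm\eu(S_r,w_k)$, where $w_k$ is the component of
$k^{-1}w$ in $V(0)$.

(iii) It remains to count the flags $gP^+$ with $g^{-1}w\in V^+$. We work
first over $\C$. Since $\dim P^+=\dim V^+$, the points of $V^+$ with
$\Delta\ne0$ form one $P^+$-orbit, that of $v_*+e_*$. So their components in
$V(0)$ lie in $V(0)^\circ$, and the stabilizer of $w$ permutes the flags
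transitively. Each flag singles out $n-2$ points of $Y(w)$ through $Y_0$,
and every subset of this size occurs.

The subset determines the flag. For $n=4$, the flag consists of the line
through the two points and the member of the pencil containing that line.
For $n=5$, it consists of the plane through the three points and the unique
two-dimensional subspace of $\C^5$ meeting the planes of the three
decomposable forms. Uniqueness can be checked at $v_*+e_*$. There the three
planes are $\langle e_1,e_3\rangle$, $\langle e_2,e_4\rangle$ and
$\langle e_1+e_2,e_5\rangle$, and the subspace is $\langle e_1,e_2\rangle$.

The real flags therefore correspond to the subsets of $Y(w)$ of size $n-2$
that are stable under conjugation. Apply Lemma \ref{lem:open} to
$(G(0),V(0),\Delta_0)$. Such a subset contributes $\pm1$ to $\eu(W_r,w)$ if
it contains $r$ conjugate pairs, and $0$ otherwise. For $w\in\Omega_1$,
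exactly one subset has $r=0$. The number with $r=1$ is one for $n=4$ and
three for $n=5$. The last three are permuted transitively by the stabilizer
of $w$ in $G_\R$. The inverse transpose of this group preserves $W_1$ and
$\ell$ and permutes the three fibres in the same way. So their contributions
are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top} (2)]
We have $z=t^{-1}+O(t^{-3})$ as $z\to0$. The number $2m_2/m_1$ is $1$ for
$n=4$ and $3$ for $n=5$. The assertion follows from Lemmas
\ref{lem:period}, \ref{lem:inter} and \ref{lem:wall}.
\end{proof}

\section{Table of the matrices}\label{sec:table}

We record $C(s)=\Pi(s)M$ in the basis of the orbits, as given by
\eqref{eq:refl} and Lemma \ref{lem:u}. The entry in row $j$ and column $i$
belongs to the Fourier transform of $|\Delta|^{s-1}1_{\Omega_i}$ on
$\Omega_j$, and $t=2\cos\pi s$. For $n=4$,
\[
M=(t^2-4)(t^2-3)
\begin{pmatrix}t^2+1&6t&3\\ t&t^2+2&t\\ 1&2t&t^2-1\end{pmatrix}.
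\]
For $n=5$,
\begin{multline*}
M=(t^2-4)^2(t^2-3)^2(t^2-2)^2(t^4-5t^2+5)\\
\times\begin{pmatrix}
t^4+3t^2+1&10t(t^2+1)&15t^2\\
t(t^2+1)&t^4+6t^2+1&3t(t^2+1)\\
t^2&2t(t^2+1)&t^4+t^2+1
\end{pmatrix}.
\end{multline*}

\begin{thebibliography}{DW}

\bibitem[A]{A} N.~A'Campo.
Le nombre de Lefschetz d'une monodromie.
{\em Indag. Math.}, 35:113--118, 1973.

\bibitem[AK]{AK} K.~Aomoto and M.~Kita.
{\em Theory of hypergeometric functions}. Springer, 2011.

\bibitem[B1]{B1} M.~Bhargava.
Higher composition laws III: The parametrization of quartic rings.
{\em Ann. of Math.}, 159:1329--1360, 2004.

\bibitem[B2]{B2} M.~Bhargava.
Higher composition laws IV: The parametrization of quintic rings.
{\em Ann. of Math.}, 167:53--94, 2008.

\bibitem[DW]{DW} B.~Datskovsky and D.J. Wright.
The adelic zeta function associated with the space of binary cubic forms II:
Local theory. {\em J. Reine Angew. Math.}, 367:27--75, 1986.

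\bibitem[D]{D} P.~Deligne.
{\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
Lecture Notes in Math. 163, Springer, 1970.

\bibitem[K]{K} T.~Kimura.
{\em Introduction to prehomogeneous vector spaces}.
Transl. Math. Monogr. 215, Amer. Math. Soc., 2003.

\bibitem[KY]{KY} M.~Kita and M.~Yoshida.
Intersection theory for twisted cycles I and II.
{\em Math. Nachr.}, 166:287--304 and 168:171--190, 1994.

\bibitem[N1]{N1} J.~Nakagawa.
On the relations among the class numbers of binary cubic forms.
{\em Invent. Math.}, 134:101--138, 1998.

\bibitem[N2]{N2} J.~Nakagawa.
A conjecture on the zeta functions of pairs of ternary quadratic forms.
{\em Amer. J. Math.}, 143, 2021. arXiv:1707.00789.

\bibitem[OD]{OD} E.M. O'Dorney.
Reflection theorems of Ohno--Nakagawa type for quartic rings and pairs of
$n$-ary quadratic forms. arXiv:2204.10924.

\bibitem[O]{O} Y.~Ohno.
A conjecture on coincidence among the zeta functions associated with the
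space of binary cubic forms. {\em Amer. J. Math.}, 119:1083--1094, 1997.

\bibitem[Oz]{Oz} I.~Ozeki.
On the microlocal structure of the regular prehomogeneous vector space
associated with $\SL(5)\times\GL(4)$.
{\em Publ. Res. Inst. Math. Sci.}, 26:539--584, 1990.

\bibitem[Sa]{Sa} H.~Saito.
Convergence of the zeta functions of prehomogeneous vector spaces.
{\em Nagoya Math. J.}, 170:1--31, 2003.

\bibitem[SS]{SS} M.~Sato and T.~Shintani.
On zeta functions associated with prehomogeneous vector spaces.
{\em Ann. of Math.}, 100:131--170, 1974.

\bibitem[ST]{ST} A.~Shankar and J.~Tsimerman.
Secondary terms in the counting functions of quartic fields II.
arXiv:2508.08527.

\bibitem[S]{S} T.~Shintani.
On Dirichlet series whose coefficients are class-numbers of integral binary
cubic forms. {\em J. Math. Soc. Japan}, 24:132--188, 1972.

\bibitem[U]{U} K.~Ukai.
$b$-functions of prehomogeneous vector spaces of Dynkin--Kostant type for
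exceptional groups. {\em Compositio Math.}, 135:49--101, 2003.

\bibitem[WY]{WY} D.J. Wright and A.~Yukie.
Prehomogeneous vector spaces and field extensions.
{\em Invent. Math.}, 110:283--314, 1992.

\bibitem[Y]{Y} A.~Yukie.
{\em Shintani zeta functions}.
London Math. Soc. Lecture Note Ser. 183, Cambridge Univ. Press, 1993.

\end{thebibliography}

\end{document}
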